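# Transport equation with collision delay: exact kinetic limit for disordered resonant levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For non-interacting electrons hybridized with narrow impurity levels of random energy, we derive a Boltzmann equation with collision delay from the Schrödinger equation. The derivation is rigorous and holds for all kinetic times, any impurity concentration and any ratio of delay to lifetime. The delay is necessarily random, with a spread at least that of an exponential law. The virial correction is a ratio of two densities of states, and no quasiparticle correction compensates it. We also obtain the dielectric function to all orders in the delay.

## I. Introduction

An electron that meets a resonant impurity stays on it for some time. The ordinary Boltzmann equation (BE) ignores this time. Špička, Lipavský and Morawetz [1] proposed to retard the scattering-in integral by Wigner's delay $\Delta_t$ and to renormalize the velocity by a factor $z$. For dilute Koster–Slater impurities they found $z\approx1+\Delta_t/\tau$, where $\tau$ is the lifetime, so that the virial and quasiparticle corrections largely cancel. Their microscopic theory [2] rests on the averaged T-matrix approximation and a first-order gradient expansion. Its virial corrections are limited to the second virial coefficient.

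Delays are also familiar from other transport problems. They slow the diffusion of light among resonant scatterers [3]. Transport equations for such media have been obtained in the ladder approximation [4] and by formal multiscale expansions [5]. Classical trapping models postulate a distribution of waiting times [6]. The rigorous derivations known to us, at weak coupling [7] or low density [8], give instantaneous collisions.

Here we treat levels whose energies are spread over a range much larger than their widths. In the limit of narrow levels the delay stays comparable to the lifetime, and we prove that the dynamics obeys a delayed BE. No diagrams are summed. As in the work of Black, Drogin and Hernández on the Anderson model [9], we close an equation for resolvents. We control its errors by removing one impurity at a time and by Wegner's averaging over a level energy [10].

Section II defines the model. In Sec. III we evaluate the distribution of delays and prove a sharp bound on its spread. The transport equation is stated in Sec. IV and derived in Sec. V. Section VI treats the dielectric function, and Sec. VII is a summary. Appendix A estimates the averaged propagator, Appendix B proves self-averaging, and Appendix C contains the equation of continuity and the linear response.

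## II. Impurities with resonant levels

The host Hamiltonian $H_0$ describes one band on the lattice $\mathbb Z^d$. Its dispersion $\epsilon_k$ is real analytic and is not a function of a single linear combination of the components of $k$. Thus $d\ge2$, and the square and cubic tight-binding bands are included. We set $\hbar=1$, normalize $\int dk$ over the Brillouin zone to one, and write

$$u_k=\frac{\partial\epsilon_k}{\partial k},\qquad \Lambda(E)=\int\frac{dk}{E+i0-\epsilon_k},\qquad N(E)=-\frac1\pi\,{\rm Im}\,\Lambda(E).$$

The symbol $\langle\cdot\rangle$ is the average over the energy shell, with weight $\delta(E-\epsilon_k)/N(E)$.

The impurity at site $x$ has $m_x$ levels, an energy offset $\lambda_x$, an internal Hermitian matrix $h_x$, and a coupling vector $b_x$ with $|b_x|\le1$. The Hamiltonian is of the Fano–Anderson type,

$$H=H_0+\sum_x(\lambda_x+g^2h_x)+g\sum_x\big(|x\rangle\langle b_x|+|b_x\rangle\langle x|\big).\tag{1}$$

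An empty site has $m_x=0$. Levels that cannot be reached from $b_x$ by powers of $h_x$ are decoupled, and we do not count them.

The triples $(m_x,h_x,b_x)$ are independent and identically distributed. Their law is arbitrary except that

$$\bar m=\mathbb E\,m<\infty,\qquad \beta=\mathbb E|b|^2>0 .$$

The offsets are independent of each other and of the triples. They have a density $p(\lambda)$ whose Fourier transform $\hat p(\nu)=\int d\lambda\,p(\lambda)e^{-i\lambda\nu}$ is integrable. Gaussian and Lorentzian broadening are examples. We put $C_p=\int_0^\infty|\hat p|\,d\nu$.

The only small parameter is $g$. Level widths and scattering rates are both of order $g^2$, so we use the coordinate $r=g^2x$ and the evolution operator $U(t)=e^{-iHt/g^2}$.

## III. Collision delay

### A. Distribution of delays

Consider one impurity coupled to a site whose local Green's function is $\gamma$, with ${\rm Im}\,\gamma\le0$. The amplitude for release at a time $t$ after capture is

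$$A_\gamma(t)=\langle b|e^{-it(h+\gamma|b\rangle\langle b|)}|b\rangle,\qquad |A_\gamma|\le1 .\tag{2}$$

For $N(E)>0$ define

$$\frac1\tau=2\pi\beta\,p(E),\qquad w(t)=\frac{2\pi N(E)}{\beta}\,\mathbb E\,|A_{\Lambda(E)}(t)|^2 .\tag{3}$$

Section V shows that these are the scattering rate and the distribution of delays. We write $\hat w(s)=\int_0^\infty e^{-st}w\,dt$ and $\Delta_t=\int_0^\infty t\,w\,dt$.

The T-matrix of the impurity is $\theta(\xi)=-i\int_0^\infty e^{i\xi t}A_\Lambda\,dt$, where $\xi=(E-\lambda)/g^2$. By Parseval's identity, $\Delta_t$ is the average of ${\rm Im}\,\partial_\xi\ln\theta$ with weight $|\theta|^2$. It is therefore the delay of Ref. [1], averaged over collisions.

### B. Virial correction and spread of delays

**Theorem 1.** *The function $w$ is a probability density, and*

$$\Delta_t=\frac{\bar m}{2\pi N\beta},\qquad \frac{\Delta_t}{\tau}=\frac{\bar m\,p(E)}{N(E)} .\tag{4}$$

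*For every convex $\Xi\in C^2[0,\infty)$,*

$$\int_0^\infty\Xi(t)\,w(t)\,dt\ \ge\ \int_0^\infty\Xi(t)\,e^{-t/\Delta_t}\,\frac{dt}{\Delta_t}.\tag{5}$$

*If $\Xi''>0$ and the right side is finite, equality holds exactly when all impurities have one level and the same $|b|$.*

*Proof.* Put $h_E=h+\Lambda|b\rangle\langle b|$ and $W(t)=e^{-ith_E}$. An eigenvector of $h_E$ with a real eigenvalue would be an eigenvector of $h$ orthogonal to $b$, which we have excluded. The eigenvalues thus have imaginary parts $-\Gamma_j/2<0$, and $W(t)\to0$. Taking the trace of $h_E$ gives $\sum_j\Gamma_j=2\pi N|b|^2$. Differentiation yields

$$\partial_t\|Wb\|^2=-2\pi N|A_\Lambda|^2,\qquad \partial_t\,{\rm tr}\,WW^\dagger=-2\pi N\|Wb\|^2 .$$

Hence

$$\int_t^\infty w\,dt'=\frac{\mathbb E\|W(t)b\|^2}{\beta},\qquad \int_t^\infty(t'-t)\,w(t')\,dt'=\frac{\mathbb E\,{\rm tr}\,W(t)W(t)^\dagger}{2\pi N\beta}.\tag{6}$$

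At $t=0$ these are the normalization and (4).

Schur's inequality states that ${\rm tr}\,WW^\dagger$ is at least the sum of the squared moduli of the eigenvalues of $W$, with equality only for normal $W$. The mean of $\Gamma_j$ over all levels of all impurities is $1/\Delta_t$. Jensen's inequality then gives

$$\mathbb E\,{\rm tr}\,WW^\dagger\ \ge\ \mathbb E\sum_je^{-\Gamma_jt}\ \ge\ \bar m\,e^{-t/\Delta_t}.$$

The second integral in (6) is therefore at least $\Delta_te^{-t/\Delta_t}$, its value for the exponential law. Integration against $\Xi''(t)$ proves (5).

Equality requires $h_E$ to be normal. Then $h$ commutes with $|b\rangle\langle b|$, so $m\le1$. Equality in Jensen's inequality requires equal widths. Conversely, these conditions make $w$ exponential. ∎

The quantization of the mean decay time behind (4) is known from quantum return problems [11]. The bound (5) gives

$$\int_0^\infty(t-\Delta_t)^2w\,dt\ \ge\ \Delta_t^2,\qquad \hat w(s)\ \ge\ \frac1{1+s\Delta_t}\ >\ e^{-s\Delta_t}\quad(s>0).\tag{7}$$

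No internal structure of the impurities can therefore produce a sharp delay.

## IV. Boltzmann equation with distributed delay

The transport equation is

$$\frac{\partial f}{\partial t}+u_k\cdot\frac{\partial f}{\partial r}=-\frac f\tau+\frac1\tau\int_0^tdt'\,w(t')\,\big\langle f(t-t',r,\cdot)\big\rangle .\tag{8}$$

Here $\tau$, $w$ and the shell average are taken at $E=\epsilon_k$. The integral stops at $t$ because the levels are initially empty. Iteration along straight trajectories gives a unique bounded solution. Since $w$ is a probability density, the solution preserves $0\le f\le1$.

For $a(r,k)$ smooth in $k$ and of Schwartz class in $r$, let ${\rm Op}(a)$ be the band operator with kernel $\int dk\,e^{ik\cdot(x-y)}a(g^2x,k)$.

**Theorem 2.** *Let $a$ and $f_0$ be such functions. Let the initial density matrix $\rho_0$ be non-random and supported in the band, with $g^d\|\rho_0-{\rm Op}(f_0)\|_{\rm HS}\to0$. Let $f$ solve (8) with initial value $f_0$. Then, for every $t\ge0$,*

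$$g^{2d}\,{\rm Tr}\big[{\rm Op}(a)^\dagger U(t)\rho_0U(t)^\dagger\big]\ \longrightarrow\ \int dr\,dk\;\bar a(r,k)\,f(t,r,k)\qquad(g\to0)\tag{9}$$

*in mean square over the impurity configurations.*

The condition on $\rho_0$ allows, for example, Weyl ordering in place of ${\rm Op}$. Mean-square convergence means that (8) describes a typical sample as well as the ensemble average.

The physical density and current are

$$n=\int dk\left[f(t)+\frac1\tau\int_0^tdt'\,f(t-t')\int_{t'}^\infty w\right],\qquad j=\int dk\,u_kf ,\tag{10}$$

as shown in Appendix C. For slowly varying $f$ at late times, the bracket becomes the virial expression $(1+\Delta_t/\tau)f$ of Ref. [1].

The velocity in (8) is the bare one, so $z=1$. By (4), however, $\Delta_t/\tau$ can be arbitrarily large. The near equality of the two corrections found for Koster–Slater impurities is thus not a general property of resonant levels.

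## V. Derivation of the transport equation

### A. One Fourier component

Let $e_q$ multiply the orbital $x$ and its impurity levels by $e^{ig^2q\cdot x}$. Take $\rho_0=e_qa_0(k)$ on the band, with $a_0$ smooth, and put $\rho(t)=U(t)\rho_0U(t)^\dagger$. By translation invariance, the band block of $\mathbb E\rho(t)$ has the form $e_qf_g(t,k)$. In this section $f$ solves (8) with $\partial_r$ replaced by $iq$ and $f(0)=a_0$. We prove that

$$f_g(t)\to f(t)\ \text{ weakly in }L^2(dk),\ \text{ uniformly on bounded time intervals.}\tag{11}$$

Appendix B deduces Theorem 2 from (11).

Let $\mathcal T(X)$ be the expected trace of $X$ over site $0$ and its levels, and let $\|X\|_2^2=\mathcal T(X^\dagger X)$. A translation changes each operator below only by a shift of the disorder and a phase. Consequently $\|X^\dagger\|_2=\|X\|_2$ and $\|XY\|_2\le\|X\|\,\|Y\|_2$, and $\mathcal T$ is cyclic on products whose phases cancel. In particular, $\|f_g(t)\|_{L^2}\le\|a_0\|_{L^2}$.

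Fix a real $s\ge4C_p$, and put $\eta=g^2s/2$ and $\omega=E+i\eta$. Let $\mathcal G=(\omega-H)^{-1}$, and let $G$ be its band block. Plancherel's theorem gives

$$\int_0^\infty e^{-st}f_g\,dt=\int dE\,\Phi_E,\qquad e_q\Phi_E(k)=\frac{g^2}{2\pi}\,\mathbb E\,G\rho_0G^\dagger .\tag{12}$$

We compare $G$ with $\bar G=(\omega-\sigma-H_0)^{-1}$, where

$$\sigma=-ig^2\beta\int_0^\infty d\nu\,e^{iE\nu}\hat p(\nu),\qquad {\rm Im}\,\sigma=-\frac{g^2}{2\tau}.$$

Define also

$$L_k=\frac{g^2}{2\pi}\,\bar G_{k+g^2q}\,\bar G_k^{\,*},\qquad R_k=\frac1{s+1/\tau+iq\cdot u_k}.$$

Appendix A shows that for almost every $E$ with $N(E)>0$ there is a $\delta>0$ such that, for smooth $a(k)$,

$$|\bar G_{x0}|+\Big|\int dk\,e^{ik\cdot x}aL\Big|\le\frac{C}{(1+|x|)^{\delta}},\qquad \bar G_{00}\to\Lambda,\qquad\int dk\,aL\to N\langle aR\rangle .\tag{13}$$

In Secs. V B–V D we fix such an energy. Constants $C$ do not depend on $g$ or on lattice sites, and all limits refer to $g\to0$.

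### B. Removal of one impurity

A superscript $y$ means that impurity $y$ is decoupled. The symbol $\mathbb E_y$ is the average over that impurity alone. Put $\gamma_y=G^y_{yy}$. It does not depend on impurity $y$, and $|\gamma_y|\le1/\eta$. Eliminating the rest of the system gives the exact T-matrix

$$\theta_y\equiv g^2\langle b_y|\mathcal G|b_y\rangle=-ig^2\int_0^\infty d\nu\,e^{i(\omega-\lambda_y)\nu}A_{\gamma_y}(g^2\nu).\tag{14}$$

The average over $\lambda_y$ inserts $\hat p(\nu)$ in the integrand. With $\bar\theta_y=\mathbb E_y\theta_y$ and ${\rm Im}\,\theta_y\le0$, we obtain

$$\mathbb E_y|{\rm Im}\,\theta_y|\le|\bar\theta_y|\le C_pg^2,\qquad|\gamma_y\bar\theta_y|\le\tfrac12 .\tag{15}$$

Dominated convergence shows that

$$(\bar\theta_y-\sigma)/g^2\to0\qquad\text{if }g^2\gamma_y\to0 .\tag{16}$$

As a function of $\xi=(E-\lambda_y)/g^2$, the T-matrix (14) is the Fourier transform of $-ie^{-st/2}A_{\gamma_y}(t)$ on $t>0$. The weight of $\xi$ is $g^2p(E-g^2\xi)$, and $p$ is bounded and continuous. Plancherel's theorem and (3) give

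$$\mathbb E_y|\theta_y|^2\le Cg^2,\qquad \frac{\mathbb E_y|\theta_y-\bar\theta_y|^2}{g^2}\to\frac{\hat w(s)}{2\pi N\tau}\quad\text{if }\gamma_y\to\Lambda .\tag{17}$$

These averages are deterministic functions of $g$ and $\gamma_y$. The limits (16) and (17) therefore hold in probability whenever their hypotheses do.

For a non-random band vector $\psi$, put $\Psi=\mathcal G\psi$ and $\Psi^y=\mathcal G^y\psi$. The two forms of the resolvent identity give

$$\Psi-\Psi^y=g\,\Psi^y_y\;\mathcal Gb_y,\qquad g\,\mathcal Gb_y=\theta_y\,\mathcal G^y|y\rangle\ \text{ outside impurity }y.\tag{18}$$

In particular,

$$g\langle b_y|\Psi\rangle=\theta_y\Psi_y^y,\qquad\Psi_y=(1+\gamma_y\theta_y)\Psi^y_y,\qquad G_{xy}=(1+\gamma_y\theta_y)G^y_{xy}.\tag{19}$$

We average the last two relations with $\mathbb E_y$ and use (15) and Jensen's inequality. This yields

$$\mathbb E|\Psi^y_y|^2\le4\,\mathbb E|\Psi_y|^2,\qquad\mathbb E|G^y_{xy}|^2\le4\,\mathbb E|G_{xy}|^2 .\tag{20}$$

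The band part of $\Psi$ equals $\bar G(\psi+F)$, where

$$F_x=(K\Psi)_x\equiv g\langle b_x|\Psi\rangle-\sigma\Psi_x,\qquad\|K\|\le2g$$

for small $g$. By (19), the source $F$ splits into a fluctuating and a mean part,

$$F_x=F^\circ_x+g^2\zeta_x\Psi^x_x,\tag{21}$$

$$F_x^\circ=(1-\mathbb E_x)F_x=(1-\sigma\gamma_x)(\theta_x-\bar\theta_x)\Psi^x_x,\qquad g^2\zeta_x=\bar\theta_x-\sigma(1+\gamma_x\bar\theta_x).$$

The factor $\zeta_x$ is bounded. By (15) and (16), it tends to zero if $g^2\gamma_x\to0$.

The following lemma controls the interference between different impurities.

**Lemma.** *Let $F^y=K\Psi^y$ and $D_{xy}=\mathbb E|F_x-F^y_x|^2$. Then*

$$\big|\mathbb E\,F_x^\circ F_y^{\circ*}\big|\le\sqrt{D_{xy}D_{yx}},\qquad\sum_xD_{xy}\le Cg^2\,\mathbb E|\Psi^y_y|^2 .\tag{22}$$

*Proof.* The quantity $(1-\mathbb E_x)F_x^y$ does not depend on impurity $y$, and it vanishes for $x=y$. It is therefore orthogonal to everything in the range of $1-\mathbb E_y$. Using this also with $x$ and $y$ interchanged, we obtain

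$$\mathbb E\,F_x^\circ F_y^{\circ*}=\mathbb E\Big[(1-\mathbb E_x)(F_x-F^y_x)\;\big((1-\mathbb E_y)(F_y-F_y^x)\big)^*\Big].$$

The Cauchy–Schwarz inequality gives the first bound.

The Ward identity reads $g^2\|\mathcal Gb_y\|^2=|{\rm Im}\,\theta_y|/\eta$. Together with (15) it gives

$$\mathbb E_y\|gK\mathcal Gb_y\|^2\le Cg^2 .\tag{23}$$

By (18), $F-F^y=\Psi^y_y\,gK\mathcal Gb_y$. This proves the second bound. ∎

For non-random coefficients $c_x$, we use $2|c_xc_y|\sqrt{D_{xy}D_{yx}}\le|c_y|^2D_{xy}+|c_x|^2D_{yx}$. Then (20) and (22) imply

$$\mathbb E\Big|\sum_xc_xF^\circ_x\Big|^2\le Cg^2\sum_y|c_y|^2\,\mathbb E|\Psi_y|^2 .\tag{24}$$

### C. Local Green's function

Take $\psi=|0\rangle$ and put $M=\sup_y\mathbb E|G_{y0}|^2$, which is finite for each $g$. From (21),

$$G_{y0}=\bar G_{y0}+\sum_x\bar G_{yx}F^\circ_x+g^2\sum_x\bar G_{yx}\zeta_x\Psi_x^x .\tag{25}$$

The Ward identity, (13) and (20) give

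$$\sum_x|\bar G_{yx}|^2\le\frac C{g^2},\qquad\sum_x\mathbb E|\Psi^x_x|^2\le4\sum_x\mathbb E|G_{x0}|^2\le\frac{C\sqrt M}{g^2}.\tag{26}$$

The mean square of the first sum in (25) is at most $C\sqrt M$, by (24) and the boundedness of $\bar G_{yx}$. The second sum obeys the same bound, by Cauchy–Schwarz and (26). Thus $M\le C+C\sqrt M$, and

$$M\le C,\qquad \mathbb E|G^0_{x0}|^2\le C,\qquad\mathbb E|\gamma_0|^2\le C .\tag{27}$$

It follows that $g^2\gamma_0\to0$ in probability. Since $\zeta_0$ is bounded, $\zeta_0\to0$ in every mean.

Now split the sum in (24) at distance $\ell$ from $y$. By (13), (26) and (27), the first sum in (25) has mean square at most $Cg^2\ell^d+C\ell^{-2\delta}$. It tends to zero because $\ell$ is arbitrary. The mean modulus of the second sum is at most $C(\mathbb E|\zeta_0|^2)^{1/2}$, which also tends to zero.

Finally, $\gamma_0\theta_0\to0$ in probability by (17) and (27). With (19), we conclude that

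$$G_{00}\to\Lambda\ \text{ in mean},\qquad\gamma_0\to\Lambda\ \text{ in probability}.\tag{28}$$

### D. Scattering-in integral

The two parts of (21) are linear in $\psi$ and define operators $\mathsf F^\circ$ and $\mathsf Z$. We have

$$G=\bar G+\bar G\mathsf F^\circ+\bar G\mathsf Z .$$

The Ward identity gives $\|G\|_2=O(1/g)$ and $\|\mathsf Z\|_2^2\le g^4\,\mathbb E|\zeta_0^2\gamma_0|/\eta=o(g^2)$. Since $\|\bar G\|\le1/\eta$, we have $\|\bar G\mathsf Z\|_2=o(1/g)$. This term therefore contributes $o(1)$ to $\int dk\,a\Phi_E$. The terms linear in $\mathsf F^\circ$ have zero mean. There remains

$$\int dk\,a\Phi_E=\int dk\,aL\,(a_0+\Sigma^<_k)+o(1),\qquad e_q\Sigma_k^<=\mathbb E\,\mathsf F^\circ\rho_0\mathsf F^{\circ\dagger}.\tag{29}$$

Let $\Sigma^<(x)$ be the Fourier coefficients of $\Sigma^<_k$. We first show that only $x=0$ matters.

The proof of the Lemma applies unchanged to the rows of $\mathsf F^\circ$. It gives $|\Sigma^<(x)|\le\|\rho_0\|\sqrt{D_xD_{-x}}$, where

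$$D_x=\mathbb E\Big[|(gK\mathcal Gb_0)_x|^2\sum_y|G^0_{0y}|^2\Big]\le C\,\mathbb E\big[X_x|\gamma_0|\big],\qquad X_x=g^{-2}\,\mathbb E_0|(gK\mathcal Gb_0)_x|^2 .$$

By (23), $\sum_xX_x\le C$. Hence $\sum_x|\Sigma^<(x)|\le C$.

For $x\ne0$, the second identity in (18) gives

$$(gK\mathcal Gb_0)_x=\theta_0(V_x-\sigma)G^0_{x0},\qquad V_x=g^2\langle b_x|(\omega-\lambda_x-g^2h_x)^{-1}|b_x\rangle .$$

Here $V_x$ is the expression (14) with $\gamma=0$, so $\mathbb E|V_x|^2\le Cg^2$. By (17) and (27), $X_x\le C|V_x-\sigma|^2|G^0_{x0}|^2\to0$ in probability. Since $X_x$ is bounded and $\gamma_0$ is bounded in mean square, $D_x\to0$.

Thus the coefficients $\Sigma^<(x)$ are uniformly summable, and each one with $x\neq0$ tends to zero. In (29) they multiply the Fourier coefficients of $aL$, which decay uniformly by (13). We may therefore replace $\Sigma^<_k$ by the constant $\Sigma^<(0)$.

To evaluate this constant, put $Y=g^2(G^0\rho_0G^{0\dagger})_{00}$. The Ward identity gives $|Y|\le C|\gamma_0|$. From (21),

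$$\Sigma^<(0)=\mathbb E\Big[|1-\sigma\gamma_0|^2\;g^{-2}\,\mathbb E_0|\theta_0-\bar\theta_0|^2\;Y\Big].$$

The factor multiplying $Y$ is bounded. By (17) and (28), it tends in probability to $\hat w/(2\pi N\tau)$.

By (19), $g^2(G\rho_0G^\dagger)_{00}=|1+\gamma_0\theta_0|^2Y$. The left side is bounded by $C|G_{00}|$, and its mean is $2\pi\int dk\,\Phi_E$. Its difference from $Y$ is bounded in mean square and tends to zero in probability. Therefore

$$\Sigma^<(0)=\frac{\hat w(s)}{N\tau}\int dk\,\Phi_E+o(1).\tag{30}$$

### E. Closed equation

Combining (13), (29) and (30), we find

$$\int dk\,a\Phi_E=N\langle aRa_0\rangle+\langle aR\rangle\frac{\hat w}{\tau}\int dk\,\Phi_E+o(1).$$

Since $|\langle R\rangle\hat w/\tau|<1$, the choice $a=1$ determines the limit of $\int dk\,\Phi_E$. For general $a$ it follows that $\int dk\,a\Phi_E\to N\langle a\tilde f\rangle$, where

$$\Big(s+\frac1\tau+iq\cdot u_k\Big)\tilde f=a_0+\frac{\hat w(s)}\tau\langle\tilde f\rangle .\tag{31}$$

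This is the Laplace transform of (8).

The limit may be integrated over $E$. Indeed,

$$\Big|\int dk\,a\Phi_E\Big|\le\frac{\|a\|_\infty\|a_0\|_\infty}{s}\;\frac{\mathbb E|{\rm Im}\,G_{00}|}{\pi}.$$

The last factor is a probability density in $E$. By (28), it tends to the probability density $N$ almost everywhere on $\{N>0\}$. Scheffé's lemma gives convergence in $L^1(dE)$, and dominated convergence applies. Hence the Laplace transforms (12) converge weakly for every $s\ge4C_p$.

To return to real time, consider

$$c_g(t)=\int dk\,a_0^*f_g(t)=\mathcal T\big(\rho_0^\dagger\rho(t)\big).$$

Because $c_g(t-t')=\mathcal T(\rho(t')^\dagger\rho(t))$, this continuous function is positive definite. It is the Fourier transform of a positive measure $\mu_g$ of mass $\|a_0\|^2_{L^2}$. We have shown that

$$\int\frac{s^2\,\mu_g(d\Omega)}{s^2+\Omega^2}\ \to\ {\rm Re}\ s\!\int dk\,a_0^*\tilde f(s).$$

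The right side tends to $\|a_0\|_{L^2}^2$ as $s\to\infty$, so the measures are tight as $g\to0$. All their limit points give the same Laplace transform of $c_g$. By Lévy's continuity theorem, $c_g(t)\to\int dk\,a_0^*f(t)$ uniformly on bounded intervals. Polarization and the uniform $L^2$ bound prove (11). ∎

## VI. Dielectric function

### A. Perturbation of density

Start from the equilibrium state $f_{FD}(H)$ at positive temperature, in which the levels are populated. Apply a potential $\phi(t)e_q$ to both the band and the levels. Let $\chi_g(q,s)$ be the Laplace transform of the exact linear (Kubo) response of the total density, per site and spin.

**Theorem 3.** *For ${\rm Re}\,s>0$, the response $\chi_g$ converges as $g\to0$ to*

$$\chi(q,s)=\int dE\;N f'_{FD}\left[1+\frac{1-\hat w(s)}{s\tau}\right]\frac{1-(s+1/\tau)J}{1-\hat w(s)J/\tau},\qquad J=\langle R\rangle .\tag{32}$$

*Proof.* Appendix C shows that $s\chi=-i\int dk\,q\cdot u_k\,\tilde f$, where $\tilde f$ solves (31) with $a_0=iq\cdot u_k\,f'_{FD}(\epsilon_k)$. Solving (31) for the shell average gives

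$$\langle\tilde f\rangle=f'_{FD}\,\frac{1-(s+1/\tau)J}{1-\hat wJ/\tau}.$$

The divergence theorem gives $\langle u_k\rangle=0$. The shell average of (31) then reads $-i\langle q\cdot u\,\tilde f\rangle=[s+(1-\hat w)/\tau]\langle\tilde f\rangle$. These two relations yield (32). ∎

With the Coulomb interaction treated as a mean field, as in Ref. [1], the dielectric function is $\kappa_r=1-e^2\chi/(\kappa q^2)$, where $\kappa$ is the host permittivity. The replacement $\hat w\to1-s\Delta_t$ turns (32) into the density response of Ref. [1] with $z=1$. That formula is thus the first-order approximation in $s\Delta_t$.

At higher frequencies the virial correction itself becomes dispersive. For real $s>0$, the bound (7) gives the sharp estimate

$$\frac{1-\hat w(s)}{s\tau}\le\frac{\Delta_t}{\tau}\,\frac1{1+s\Delta_t}.\tag{33}$$

A fixed delay would violate it at every $s>0$.

### B. Long-wavelength limit and dc conductivity

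At low temperature the integrand of (32) is evaluated at the Fermi energy. We assume that $p>0$ there and that $\langle u_\parallel^2\rangle>0$, where $u_\parallel$ is the velocity along $q$.

The limit $s\to0$ gives the screening wave number,

$$q_s^2=\frac{e^2}{\kappa}\,N\Big(1+\frac{\Delta_t}\tau\Big)=\frac{e^2}\kappa\,(N+\bar mp).$$

For $q\to0$ at fixed $s$, the delay distribution cancels to all orders:

$$\chi\simeq-\frac{q^2N\langle u_\parallel^2\rangle}{s(s+1/\tau)}.$$

The dc conductivity and the diffusion constant, the latter read from the pole of (32) at small $q$ and $s$, are

$$\sigma_{\rm dc}=e^2N\tau\langle u_\parallel^2\rangle,\qquad D=\frac{\tau\langle u_\parallel^2\rangle}{1+\Delta_t/\tau}.$$

Screening is enhanced and diffusion is slowed by the full virial factor, however large it is. No quasiparticle factor compensates either effect.

## VII. Summary

For narrow impurity levels with broadly distributed energies, the Schrödinger dynamics converges to the delayed BE (8) at all kinetic times. The ratio $\Delta_t/\tau$ is unrestricted and equals the ratio of the impurity and band densities of states. The delay cannot be sharp, and the exponential law is the narrowest one possible. The density response is given by (32) to all orders in the delay.

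The external potential has been treated only in linear response, and we give no rate of convergence in $g$. The broad threshold resonance evaluated in Ref. [1] belongs to a different regime, to which our theorems do not apply.

## Appendix A: Averaged propagator

Here we prove (13). We discard the critical values of $\epsilon_k$, which form a null set. We also discard the energies whose shell contains an open piece of a hyperplane.

The latter set is countable. By analyticity, $\epsilon_k$ is constant on the whole of such a hyperplane. Its normal is proportional to an integer vector, since otherwise the hyperplane would be dense in the zone. For a fixed integer normal, the mean squared tangential gradient of $\epsilon_k$ is a periodic analytic function of the position of the hyperplane. It is not identically zero, by the assumption of Sec. II. It therefore has finitely many zeros per period.

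On a remaining shell, every nonzero linear function of $k$ has a nonzero tangential derivative of some order at every point. By compactness, this holds uniformly in the point and the direction, and it persists for energies $E'$ in an interval $I$ around $E$.

We use the van der Corput estimate in the following form [12]. If a derivative of order $j$ of a smooth phase $S$ is bounded away from zero on a coordinate patch, then $|\int e^{i\ell S}\alpha|\le C\ell^{-1/j}\|\alpha\|_{C^1}$ for $\alpha$ supported there. The constant is uniform for $S$ bounded in $C^{j+1}$. A partition of unity gives, for some $0<\delta\le1/2$ and all $E'\in I$,

$$\Big|\int dk\,\delta(E'-\epsilon_k)\,\alpha(k)\,e^{ik\cdot x}\Big|\le C\,\|\alpha\|_{C^1({\rm shell})}\,(1+|x|)^{-2\delta}.\tag{A1}$$

Introduce a smooth energy cutoff supported in $I$ and equal to one near $E$. The complementary part of $\bar G_k$ is uniformly smooth, and that of $L_k$ is $O(g^2)$ in $C^1$. Both obey the decay bound in (13).

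The cut-off part of $\bar G_{x0}$ is $\int dE'\,B_x(E')/(\omega-\sigma-E')$, with $B_x$ smooth and compactly supported. We have $|B_x|\le C(1+|x|)^{-2\delta}$ by (A1), and $|B_x'|\le C(1+|x|)$. Split the integral at distance $(2+|x|)^{-2}$ from ${\rm Re}(\omega-\sigma)$, and subtract the value of $B_x$ at that point in the inner part. This bounds the integral by $C(1+|x|)^{-2\delta}\ln(2+|x|)$, which is sufficient. Smoothness of $B_0$ gives $\bar G_{00}\to\Lambda$.

On the shell $E'$, the function $aL$ and its tangential derivatives are bounded by $Cg^2/[(E'-E)^2+g^4]$. The integral of this bound over $E'$ is uniformly bounded, so (A1) proves the decay for $aL$. Finally, substitute $E'={\rm Re}(\omega-\sigma)-g^2\xi$ and put $\Gamma=s+1/\tau$. The last limit in (13) follows by dominated convergence from

$$\int\frac{d\xi}{2\pi}\,\frac1{(\xi-q\cdot u+i\Gamma/2)(\xi-i\Gamma/2)}=\frac1{\Gamma+iq\cdot u}.$$

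## Appendix B: Self-averaging

Denote the left side of (9) by $O$. Since $\|{\rm Op}(a)\|_{\rm HS}\le Cg^{-d}$, we may replace $\rho_0$ by ${\rm Op}(f_0)$. Write $f_0=\int dq\,e^{iq\cdot r}\hat f_0(q,k)$. By linearity,

$$\mathbb E\,O=\int dq\,dk\;f_g(t,k;q)\;g^{2d}\sum_x\bar a(g^2x,k)\,e^{ig^2q\cdot x}.$$

The Riemann sum is uniformly bounded, and for each $q$ it converges uniformly in $k$. Also $\|f_g\|_{L^2}\le\|\hat f_0(q,\cdot)\|_{L^2}$, which is integrable in $q$. By (11) and dominated convergence, $\mathbb E\,O$ tends to the right side of (9).

For the variance, Duhamel's formula gives

$$U(t)-U^y(t)=-\frac ig\int_0^tdt'\,U^y(t-t')\big(|y\rangle\langle b_y|+|b_y\rangle\langle y|\big)U(t').$$

The vectors $|y\rangle$ and $|b_y\rangle$ are mutually orthogonal and have norm at most one. Bessel's inequality therefore bounds the trace norms:

$$\sum_y\|(U-U^y)\rho_0\|_1^2\le\frac{2t^2}{g^2}\,\|\rho_0\|_{\rm HS}^2 .$$

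The same bound holds for $\rho_0^\dagger$. The operator norm of ${\rm Op}(a)$ is bounded, and $O^y$ does not depend on impurity $y$. The Efron–Stein inequality [13] then gives

$${\rm Var}\,O\le\sum_y\mathbb E|O-O^y|^2\le Ct^2g^{2d-2}\to0 .$$

This completes the proof of Theorem 2.

## Appendix C: Equation of continuity and linear response

### 1. Equation of continuity

The hybridization is local, so only $H_0$ fails to commute with $e_q$:

$$[e_q,H]=-g^2e_qQ_k,\qquad Q_k=\frac{\epsilon_{k+g^2q}-\epsilon_k}{g^2}\to q\cdot u_k .$$

The right side acts on the band only. The Fourier component $n_g=\mathcal T(e_{-q}\rho(t))$ of the total density thus obeys

$$\partial_tn_g=-i\,\mathcal T\big(Q_k\,e_{-q}\,\rho(t)\big).\tag{C1}$$

By (11), the right side tends to $-i\int dk\,q\cdot u_kf$, uniformly on bounded intervals. Differentiating (10) and using (8) gives the same expression for $\partial_tn$. The initial values agree, so $n_g\to n$.

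### 2. Linear response

An impulse $\phi(t)=\delta(t)$ creates the perturbation $U(t)S_gU(t)^\dagger$, with $S_g=-ig^{-2}[e_q,f_{FD}(H)]$. Write $f'_{FD}(E)=\int d\nu\,\varphi(\nu)e^{i\nu E}$, where $\varphi$ decreases rapidly. Then

$$S_g=i\int d\nu\,\varphi(\nu)\int_0^1d\alpha\;e^{i\alpha\nu H}\,e_qQ_k\,e^{i(1-\alpha)\nu H}.$$

Removing the hybridization changes each exponential by at most $g|\nu|$ in norm. It follows that

$$\big\|S_g-i\,e_q\,q\cdot u_k\,f'_{FD}(\epsilon_k)\big\|_2\to0 .$$

The evolution preserves this norm. Hence (11) and (C1) apply with $a_0=iq\cdot u_kf'_{FD}(\epsilon_k)$.

The initial density perturbation $\mathcal T(e_{-q}S_g)$ vanishes by cyclicity, and (C1) gives $|n_g(t)|\le Ct$. The Laplace transforms of $n_g$ therefore converge for every ${\rm Re}\,s>0$. Their limit satisfies $s\chi=-i\int dk\,q\cdot u_k\tilde f$, as used in Theorem 3.
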